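# Exact Ring-Based Coded All-Reduce Beats Reduce-then-Broadcast on Full-Duplex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard bandwidth-efficient All-Reduce algorithms first reduce and then broadcast, and the two phases pay separately for their traffic. Munim and Ramamoorthy showed that a coded ring protocol can avoid paying twice, but their protocol is approximate and becomes ill-conditioned as its error decreases. We show that part of this saving is available exactly, and in bits, on full-duplex networks whose switches can compute. Our protocol uses a single pass around a ring for one step of the reduction and one step of the broadcast.

We construct networks on which this protocol attains the capacity with zero error and is more than $11/9$ times as fast as every reduce-then-broadcast protocol, even when both phases of the latter use arbitrary network codes. For three workers, the supremum of the gain over all networks and all protocols is exactly $12/11$. The gain never exceeds $3/2$, and it is at most $1.2787$ when the workers are interchangeable.

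## I. Introduction

In data-parallel training, each of $N$ workers computes a gradient on its share of the data, and every worker needs the sum of these gradients before the next update. This operation is called All-Reduce. We model gradients as vectors over a finite field, so that each transmitted symbol costs a fixed number of bits. Remark 1 covers fixed-point arithmetic.

**Background and Motivation:** Ring All-Reduce [1] and tree-based algorithms accumulate each coordinate of the sum at one node and then distribute it. The CERAR protocol of Munim and Ramamoorthy [2] departs from this pattern and nearly halves the number of real symbols sent on a ring. Its accuracy comes at the price of numerical precision, so the saving in symbols need not be a saving in bits. We ask whether mixing the two phases can save bits when links have equal capacity in both directions, and by how much.

**Problem Formulation:** A network is a finite connected graph in which link $uv$ has capacity $c_{uv}>0$ in each direction. Its node set $V$ consists of workers $W_1,\dots,W_N$, with $N\ge2$, and switches. The workers hold independent uniform inputs $x_j\in\mathbb F_q^d$, and each wants $\sum_jx_j$. Switches have no input, and every node may compute arbitrary functions.

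A protocol is a fixed finite sequence of transmissions. Each sends one symbol over a link, computed from what the sender knows. If $f_{uv}$ symbols go from $u$ to $v$, the duration is $\tau=\max f_{uv}/c_{uv}$ and the rate is $d/\tau$. Pipelining independent instances attains this rate in synchronous rounds. The *capacity* $C$ is the supremum of the rates achievable with arbitrarily small error probability.

A protocol is *separated* if it assigns each coordinate to a root node and has two stages. In the first, each root decodes its coordinates of the sum. The second starts from these decoded values alone and delivers them to all workers. Both stages may use arbitrary coding across coordinates and may share link capacity in any proportion. Let $S$ be the capacity of separated protocols. We call $C/S$ the *gain*.

**Related Work:** Zhou and Sun [3] bound the All-Reduce capacity of networks without switches between a reduce-then-broadcast linear program and the cut-set bound, and ask whether either can be improved. Ballan and Cohen [4] and Yang [5] prove that tree packing is optimal within classes of uncoded schedules. In particular, Yang shows that reduce-then-broadcast is optimal among uncoded schedules when all switches can both add and copy. When some switches lack one of these abilities, his worst-case gap lies between $36/35$ and $7/6$. An appendix of [5] considers coding across coordinates; we have not been able to consult it.

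Coding within each phase is well understood [6]–[9]. Its largest advantage over tree packing equals the integrality gap of the bidirected cut relaxation [10], which is at least $6/5$ [11]. The quantity $S$ already includes that advantage.

Several ingredients come from earlier work. Cancelling one's own symbol when it returns around a ring is used in [2] and in folklore secure summation. The graph in Section II-A and the rounding behind the factor $3/2$ come from work on multiway cut [12]. The hexagonal geometry is that of [13], [14], and simplex embeddings for Steiner trees appear in [15], [11]. Our networks are also gap instances for multiway cut, for which a larger gap of $1.2325$ is known [16]. We claim no improvement there; the contribution is the protocol that realizes such a gap.

**Main Contributions:** (i) We introduce **F**used **R**ing **A**ll-**R**educe (FRAR), a zero-error linear protocol, and give a flow condition for its rate (Theorem 1). (ii) We construct networks on which FRAR achieves capacity, with gain approaching $12/11$ for three workers (Theorem 2) and exceeding $11/9$ for many workers (Theorem 3). (iii) We bound the gain of all protocols, including nonlinear ones, and show that $12/11$ is optimal (Theorem 4).

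## II. Fused Ring All-Reduce (FRAR) Protocol

A *gate* is a directed cycle of the network with a distinguished node, its *head*. The other nodes are its *tails*. A link traversed in both directions counts as a cycle of length two. During the broadcast, a gate delivers to its head the sum of one symbol from each tail.

**Initialization:** Fix a root $r\in V$. A *circuit* of dimension $d$ consists of gates $1,\dots,M$, with repetitions allowed, and matrices $A\in\mathbb F_q^{M\times M}$, $B\in\mathbb F_q^{M\times d}$ and, for each $W_j\ne r$, $D_j\in\mathbb F_q^{d\times M}$. They must satisfy the following conditions.

- $A_{kl}\neq0$ only if $l<k$ and the head of gate $l$ is a tail of gate $k$.
- Row $B_k$ is nonzero only if $r$ is a tail of gate $k$.
- Column $k$ of $D_j$ is nonzero only if $W_j$ is the head of gate $k$.
- $D_j(I-A)^{-1}B=I_d$ for every $W_j\ne r$.

A circuit broadcasts a message $s\in\mathbb F_q^d$ from $r$. The gate outputs satisfy $y=Ay+Bs$, and $W_j$ recovers $s=D_jy$. The contribution of tail $v$ to $y_k$ is

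$$\gamma_{k,v}=\sum_{l:\ \mathrm{head}(l)=v}A_{kl}y_l+\mathbf 1_{v=r}B_ks .$$

FRAR splits each input into blocks $x_j^1,\dots,x_j^T$ of length $d$, with sums $s^1,\dots,s^T$. Superscripts denote blocks. The quantities $u^b_k$ and $\gamma^b_{k,v}$ below are set to zero for $b\notin\{1,\dots,T\}$.

> **Algorithm 1.** In each phase $t=1,\dots,T+2M-1$, every gate $k$ runs once, with $b=t-M+k$ and $b'=t-M-k+1$.
>
> 1. The head $h$ sends $u_k^b=\sum_{l>k}A_{lk}\tilde u^b_{l,h}+\sum_{W_j\ne r}(D_j^{\mathsf T}x_j^b)_k$ along the cycle.
> 2. Each tail $v$ stores the incoming symbol as $\tilde u^b_{k,v}$, adds $\gamma^{b'}_{k,v}$, and forwards the result.
> 3. The head subtracts $u_k^b$ from the returning symbol and obtains $y_k^{b'}$.

### A. Illustrative Example with $N=3$

Take three switches $v_{12},v_{13},v_{23}$ joined in a triangle by links of capacity $1$. Join $v_{ij}$ to $W_i$ and to $W_j$ by links of capacity $2$. The root is $W_1$, blocks are $x_j=(x_{j1},x_{j2})$, and the root already knows the sum $(s_1,s_2)$ of an earlier block.

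The root sends $s_1$ to $v_{12}$ and $s_2$ to $v_{13}$. Worker $W_2$ sends $x_{22}$ to $v_{23}$ and $x_{21}-x_{22}$ to $v_{12}$. Worker $W_3$ sends $x_{31}$ to $v_{23}$ and $x_{32}-x_{31}$ to $v_{13}$. With $u=x_{22}+x_{31}$, the triangle carries

$$v_{23}\xrightarrow{\ u\ }v_{12}\xrightarrow{\ u+s_1\ }v_{13}\xrightarrow{\ u+s_1+s_2\ }v_{23}.$$

Now $v_{23}$ sends $s_1+s_2$ to $W_2$ and $W_3$, which also receive $s_1$ from $v_{12}$ and $s_2$ from $v_{13}$, respectively. Both therefore learn the earlier sum. Meanwhile $v_{12}$ sends $x_{21}+x_{31}$ to the root, and $v_{13}$ sends $x_{22}+x_{32}+s_1$. The root cancels $s_1$ and obtains the new sum.

A second copy uses the triangle in the opposite direction, so the rate is $4$. Lemma 1 below, with $v_{ij}$ placed at $(e_i+e_j)/2$, gives $S\le15/4$.

### B. Discussion of the FRAR Protocol

**Proposition 1.** Suppose that a circuit has dimension $d$ and that each directed link $(u,v)$ lies on at most $\tau c_{uv}$ of its gates. Then FRAR has zero error, and its limiting rate as $T\to\infty$ is at least $d/\tau$.

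*Proof.* Gate $k$ handles the reduction of block $b$ in phase $b+M-k$. This is after every gate $l>k$ has done so, and the reduction ends in phase $b+M-1$. Gate $k$ handles the broadcast of block $b$ in phase $b+M+k-1$, which is after the reduction and after every gate $l<k$. It therefore suffices to show, by induction on $b$, that the root knows $s^b$ at the end of phase $b+M-1$.

When gate $k$ reduces block $b$, it broadcasts block $b'=b-2k+1<b$. Thus $\tilde u^b_{k,v}-u^b_k$ is a fixed linear function of $s^1,\dots,s^{b-1}$. Write $\equiv$ for equality up to such functions. Step 1 gives $u^b\equiv A^{\mathsf T}u^b+\sum_{W_j\ne r}D_j^{\mathsf T}x_j^b$, and hence

$$\sum_kB_k^{\mathsf T}\tilde u^b_{k,r}\equiv B^{\mathsf T}u^b\equiv\sum_{W_j\ne r}\big(D_j(I-A)^{-1}B\big)^{\mathsf T}x_j^b=\sum_{W_j\ne r}x_j^b .$$

The root knows the left side and the earlier sums. It removes their contribution and adds its own input, if it has one. The duration is at most $(T+2M-1)\tau$. ∎

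**Theorem 1.** Give rational weights $w_k\ge0$ to finitely many gates so that the total weight on each directed link is at most its capacity. Suppose that, for each $W_j\ne r$, there is a flow of value $R$ from $r$ to $W_j$ in which gate $k$ carries at most $w_k$ in total from its tails to its head. Then $C\ge R$, with zero error, over every finite field.

*Proof.* We build a circuit by the method of [6], [7]. The maximum flows are rational, so we may assume that $R$ and the flows are rational. Choose an integer $J$ such that every $Jw_k$ is an integer and $J$ times each flow decomposes into $JR$ simple unit paths, after discarding circulations.

Form $L+|V|$ layers, each with $Jw_k$ copies of gate $k$, and order the gates by layer. For a fixed worker, start each unit path once in each of the first $L$ layers, and advance one layer per gate. The shifts of one path use a given gate at most once per layer. We can therefore assign distinct copies, which gives $d=LJR$ gate-disjoint paths to that worker.

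Treat the permitted entries of $A,B,D_j$ as indeterminates. Since $A$ is nilpotent, $\det\big(D_j(I-A)^{-1}B\big)$ is a polynomial. It is nonzero, because routing along the disjoint paths makes the matrix the identity. Over a large extension $\mathbb F_{q^\nu}$, some assignment makes all these determinants nonzero. Multiplying each $D_j$ on the left by the corresponding inverse gives a circuit.

Replace each field element by its $\nu\times\nu$ multiplication matrix over $\mathbb F_q$, and each gate by $\nu$ copies. Proposition 1 gives $C\ge LR/(L+|V|)$. Let $L\to\infty$. ∎

**Remark 1.** Proposition 1 holds over any commutative ring. A circuit over $\mathbb F_2$ lifts to $\mathbb Z/2^p\mathbb Z$, after renormalizing $D_j$, because the lifted determinants are odd. The same rates are thus achievable for $p$-bit fixed-point gradients, with no extra precision.

To compare $C$ with $S$ we need two bounds. A *placement* $z$ maps $V$ into the probability simplex in $\mathbb R^N$, with $z(W_j)=e_j$. Its *volume* is

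$$\mathrm{vol}(z)=\sum_{\text{links }uv}c_{uv}\cdot\tfrac12\|z(u)-z(v)\|_1 .$$

We call $\frac12\|z(u)-z(v)\|_1$ the length of the link. The following lemmas are proved in Appendices A and B.

**Lemma 1.** For every placement, $(N-1)S\le\mathrm{vol}(z)$.

**Lemma 2.** Partition $V$ into $k$ parts, each containing a worker. The links between different parts have total capacity at least $(k-1)C$.

In particular, $C$ is at most the total capacity of the links at any one worker. Both constructions below meet this bound, so each worker asymptotically sends and receives just one vector.

#### 1) A hexagonal construction for three workers

**Theorem 2.** For every integer $h\ge1$ there is a three-worker network with $C=6h+2$ and $S\le(11h+4)/2$. Its gain is at least $(12h+4)/(11h+4)$.

*Proof.* Write $|v|$ for the sum of the coordinates of $v$, and let

$$\Omega=\{v\in\mathbb Z^3:|v|=3h,\ 0\le v_i\le2h\},\qquad \mathcal A=\{a\in\mathbb Z^3:|a|=3h+1,\ 1\le a_i\le2h\}.$$

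Counting gives $|\Omega|=3h^2+3h+1$ and $|\mathcal A|=3h^2$. The switches are the points of $\Omega$. For each $a\in\mathcal A$, join $a-e_1,a-e_2,a-e_3$ in a triangle of capacity $1$. These triangles share no links. Join $W_j$, by links of capacity $2$, to the $3h+1$ points of $I_j=\Omega\setminus(\mathcal A-e_j)$.

Consider labelings $y:\Omega\to\mathbb F_q$ that sum to zero on every triangle. In triangle $a$, the point $a-e_j$ is the unique one with the smallest $j$-th coordinate. Processing the triangles in decreasing order of $a_j$ shows that arbitrary values on $I_j$ extend to exactly one such labeling.

This gives a circuit of dimension $3h+1$ rooted at $W_1$. Two-node gates put the message on $I_1$. The triangles, with heads $a-e_1$, compute the rest of the labeling. Two-node gates deliver its values on $I_2$ and $I_3$ to $W_2$ and $W_3$, who recover the whole labeling. Two copies of this circuit, with opposite triangle orientations, fit the capacities with $\tau=1$. Proposition 1 and Lemma 2 give $C=6h+2$.

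Place $v$ at $v/3h$. The triangles contribute $9h^2/3h=3h$ to the volume. By symmetry,

$$\sum_{v\in I_j}v_j=h|\Omega|-\tfrac{3h-2}{3}|\mathcal A|=5h^2+h .$$

The worker links therefore contribute $6\big(3h+1-\frac{5h+1}{3}\big)=8h+4$. Apply Lemma 1. ∎

#### 2) A simplex construction for many workers

Call a network *worker-symmetric* if every permutation of the workers extends to a capacity-preserving automorphism.

**Theorem 3.** For all sufficiently large $N$ there is a worker-symmetric network on which FRAR achieves capacity and $C/S>11/9$.

*Proof.* Let $n$ be a positive multiple of $5$, let $K=3n/5$, and let $N>n+1$. The switches are a root $r$ and the points $v\in\{0,\dots,K\}^N$ with $|v|=n$. Write $m(v)$ for the number of nonzero coordinates of $v$. For $2\le m\le n+1$, set

$$\beta_m=\frac1{\binom Nm\,m(m-1)K^{m-1}},\qquad \omega_m=\beta_m\big(m(K+1)-n-1\big).$$

These numbers are positive, and

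$$(N-m)K\beta_{m+1}=(m-1)\beta_m. \tag{1}$$

We use three kinds of gates.

- *Ring gates.* Let $a\in\{0,\dots,K\}^N$ with $|a|=n+1$, and let $a_i\ge1$. Gate $(a,i)$ has nodes $\{a-e_l:a_l\ge1\}$, head $a-e_i$ and weight $\beta_{m(a)}(K+1-a_i)$. This weight is divided equally among all cyclic orders of the nodes. For fixed $a$, the weights sum to $\omega_{m(a)}$.
- *Worker gates.* If $v_j=K$, there is a two-node gate with tail $v$, head $W_j$ and weight $\omega_{m(v)}$.
- *Root gates.* For each $v$, there is a two-node gate with tail $r$, head $v$ and weight $\omega_{m(v)+1}$.

Define the capacity of each directed link to be the total weight on it. Capacities are equal in both directions, and the network is worker-symmetric. The links at $W_j$ have total capacity $R=\sum_{v:v_j=K}\omega_{m(v)}$, which does not depend on $j$.

We construct a flow of value $R$ to $W_j$. In every ring gate $(a,i)$ with $a_j\ge1$ and $i\ne j$, send the full weight from $a-e_j$ to $a-e_i$. To check conservation at $v$, put $m=m(v)$. By (1), the ring gates with head $v$ have total weight

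$$\beta_m\sum_{i:v_i\ge1}(K-v_i)+(N-m)K\beta_{m+1}=\beta_m(mK-n+m-1)=\omega_m .$$

There are three cases.

- If $1\le v_j<K$, the inflow is $\omega_m-\beta_m(K-v_j)$. The outflow, through the gates $(v+e_j,i)$ with $i\ne j$, is the same.
- If $v_j=K$, the inflow is $\omega_m$, and the worker gate carries it to $W_j$.
- If $v_j=0$, no ring gate brings flow to $v$. The outflow is at most $\omega_{m+1}$, and the root gate supplies it.

Theorem 1 and Lemma 2 give $C=R$.

Place $v$ at $v/n$, and place $r$ anywhere. Then $2\,\mathrm{vol}(z)$ is the sum, over all gates, of weight times cycle length. A ring gate on $m$ nodes has length $m/n$, a worker gate has length $4/5$, and a root gate has length at most $2$. Put $p_m=\binom Nm\omega_m$, which does not depend on $N$. Since $2K>n$, counting compositions gives

$$NR=P_n:=\sum_m m\binom{n-K-1}{m-2}p_m ,$$

and shows that the ring gates contribute

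$$Q_n:=\frac1n\sum_m m\left[\binom n{m-1}-m\binom{n-K}{m-1}\right]p_m .$$

The root gates have total weight $\sum_{m=2}^n\binom{n-1}{m-1}\frac{m+1}{N-m}\,p_{m+1}$, which tends to zero as $N\to\infty$ with $n$ fixed. Lemma 1 now gives

$$\liminf_{N\to\infty}\frac CS\ \ge\ \frac{2P_n}{Q_n+\frac45P_n}.$$

Appendix C shows that $P_n\to1$ and $\lim Q_n<0.8362$. Since $2/1.6362>11/9$, any sufficiently large $n$ proves the theorem. ∎

### C. Limits on the Gain

Let $\alpha_N$ be the integrality gap of the Călinescu–Karloff–Rabani relaxation of multiway cut [12]. It is the least number with the following property: for every network and placement $z$, some partition into $N$ parts, each holding one worker, cuts links of total capacity at most $\alpha_N\mathrm{vol}(z)$. It is known that $\alpha_3=12/11$ [13], [14], and that $\alpha_N\le1.2787$ for all $N$ [17]. The next theorem is proved in Appendix D.

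**Theorem 4.** Every network satisfies $C\le\frac32S$. If $N=3$, or if the network is worker-symmetric, then $C\le\alpha_NS$.

Combining Theorems 2–4 gives the following.

**Corollary 1.** Over every finite field, the supremum of $C/S$ is

- exactly $12/11$ over networks with three workers;
- in $(11/9,\ 1.2787]$ over worker-symmetric networks;
- in $(11/9,\ 3/2]$ over all networks.

**Remark 2.** The factor of two that CERAR approaches in real symbols is thus unattainable in bits by exact protocols on any full-duplex network. On a ring consisting only of workers, Lemma 2 leaves no gain at all. FRAR gains by running its rings through switches, which need not learn the sum.

## III. Conclusions and Future Work

Separating reduction from broadcast can lose a constant fraction of the All-Reduce capacity, even with symmetric links, unrestricted switches and optimal coding in each phase. We determined the worst case for three workers; for more workers the exact constant remains open. Our networks were designed to exhibit the gain, and the rates require long pipelines. We have not evaluated how much of the gain is available on deployed topologies.

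## Appendix

### A. Proof of Lemma 1

Throughout, $U$ ranges over node sets containing a worker. We first show that $S$ is the maximum $R$ for which there are $\varphi,\lambda\ge0$ with

$$\varphi_{uv}+\varphi_{vu}\le c_{uv},\qquad \lambda(V)\le R,\qquad \varphi(\mathrm{in}\,U)+\lambda(U)\ge R\quad\text{for all }U. \tag{2}$$

Here $\varphi(\mathrm{in}\,U)$ sums over directed links entering $U$, and $\lambda(U)=\sum_{v\in U}\lambda_v$. The choice $U=V$ forces $\lambda(V)=R$. This is a form of the undirected multicast program [8].

Consider a separated protocol of rate $R$. Per unit time, let $\lambda_v$ count the coordinates rooted at $v$, and let $f,f'$ be the loads of the two stages. Fix a worker in $U$. Given all other inputs, the first-stage symbols leaving $U$ determine its input on the coordinates rooted outside $U$. Given the sums rooted inside $U$, the second-stage symbols entering $U$ determine the remaining sums. By Fano's inequality, both $f(\mathrm{out}\,U)$ and $f'(\mathrm{in}\,U)$ are at least $R-\lambda(U)$, up to terms that vanish with the error probability. Hence $\varphi_{uv}=(f_{vu}+f'_{uv})/2$ satisfies (2) in the limit.

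Conversely, the multicast theorem [6], [7] states that linear codes deliver independent messages of rates approaching $\lambda_v$ to all workers if $\varphi(\mathrm{in}\,U)\ge\lambda(V\setminus U)$ for all $U$. Transposing such a code reverses every transmission and delivers the corresponding coordinates of the sum to each $v$ [9]. The two codes together put load at most $\varphi_{uv}+\varphi_{vu}$ on $(u,v)$.

Now apply (2) to $U=\{v:z_j(v)>\theta\}$, integrate over $\theta\in(0,1)$, and sum over $j$. Since $\sum_j(z_j(v)-z_j(u))^+=\frac12\|z(u)-z(v)\|_1$, we obtain $\mathrm{vol}(z)+R\ge NR$. ∎

### B. Proof of Lemma 2

Assume $k\ge2$, and take a protocol with error probability $\epsilon<1/2$. Fix any randomness, and the inputs of all but one worker in each part, at values that do not increase the error. Let $X_1,\dots,X_k$ be the remaining inputs, let $X$ be their tuple, and let $Z=\sum_iX_i$. Let $Y_i$ consist of all symbols entering or leaving part $i$, and let $Y$ consist of all symbols sent between parts. Entropies are in $q$-ary units, and $\delta=\epsilon d+h_2(\epsilon)$ is the Fano term, with $h_2$ the binary entropy.

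The inputs producing a given value of $Y_i$ form a product set across the boundary of part $i$. So $X_i$ is independent of the other inputs $X_{-i}$ given $Y_i$. Since a worker outside part $i$ decodes the sum,

$$H(X_i\mid Y_i)=H(X_i\mid Y_i,X_{-i})=H(Z\mid Y_i,X_{-i})\le\delta .$$

It follows that $H(Y\mid Z)\ge H(X\mid Z)-H(X\mid Y)\ge(k-1)d-k\delta$. Every symbol of $Y$ belongs to exactly two of the $Y_i$, so Shearer's inequality [18] gives

$$\sum_iH(Y_i\mid Z)\ge2H(Y\mid Z).$$

Suppose that $n_i$ symbols enter part $i$. Together with $X_i$ they determine $Y_i$, and part $i$ decodes $Z$. Thus

$$d+n_i\ge H(X_i,Y_i)\ge H(X_i,Y_i,Z)-\delta\ge d+H(Y_i\mid Z)-\delta .$$

Summing gives $\sum_in_i\ge2(k-1)d-3k\delta$. The left side is at most $2\tau$ times the capacity of the links between parts. Finally, $\delta/d\to0$ as $\epsilon\to0$. ∎

### C. Limits of $P_n$ and $Q_n$

Put $l=m-1$. For fixed $l$ we have $mp_mK^{l-1}\to(l-\frac23)/l$ as $n\to\infty$, and always $mp_mK^{l-1}\le4$. The terms of $P_n$ are therefore at most $4(2/3)^{l-1}/(l-1)!$, and those of $Q_n$ are at most $4(5/3)^l/l!$. By dominated convergence,

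$$P_n\to\sum_{l\ge1}\frac{(l-\frac23)(2/3)^{l-1}}{l!}=e^{2/3}-(e^{2/3}-1)=1,$$

$$Q_n\to\sum_{l\ge1}\frac{(3l-2)\big(5^l-(l+1)2^l\big)}{5\,l\cdot l!\;3^l}.$$

The first eight terms of the last series, rounded up, are

$$0.06667,\ \ 0.28889,\ \ 0.26791,\ \ 0.14018,\ \ 0.05231,\ \ 0.01543,\ \ 0.00380,\ \ 0.00081,$$

with sum $0.83600$. The remaining terms total at most

$$\frac35\sum_{l\ge9}\frac{(5/3)^l}{l!}\le\frac35\cdot\frac65\cdot\frac{(5/3)^9}{9!}<0.0002. \qquad∎$$

### D. Proof of Theorem 4

*Structure of an optimal dual solution.* For weights $\mu_U\ge0$, let $\mu(v)$ be the total weight of the sets containing $v$. Let $\mu(u\to v)$ be the total weight of those containing $v$ but not $u$. By duality for (2), $S$ is the minimum of $\sum c_{uv}\ell_{uv}$ over $\mu,\kappa,\ell\ge0$ subject to

$$\sum_U\mu_U=\kappa+1,\qquad \mu(v)\le\kappa,\qquad \ell_{uv}\ge\max\{\mu(u\to v),\mu(v\to u)\}.$$

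Choose an optimal solution with $\kappa$ minimal and, subject to that, with $\sum_U\mu_U|U|^2$ maximal. Such solutions form a convex set. If the network is worker-symmetric, we may therefore average and assume that $\mu$ is invariant under its automorphisms. Call $U$ *active* if $\mu_U>0$. The solution has three properties.

(a) *Every worker has $\mu(W_j)=\kappa$.* Suppose that $\eta=\kappa-\mu(W_j)>0$. Add the sets $\{v:\kappa-\mu(v)>\theta\}$ with weight $d\theta$ for $0<\theta<\eta$. Each contains $W_j$, and $\mu(v)\le\kappa$ still holds. The quantity $\mu(u\to v)$ grows by at most

$$(\mu(u)-\mu(v))^+=\big(\mu(v\to u)-\mu(u\to v)\big)^+,$$

so $\ell$ remains feasible. Dividing all variables by $1+\eta$ restores the equality constraint and lowers the objective, since $S>0$. This is a contradiction.

(b) *Active sets that share a worker are nested.* Otherwise, move a little weight from both to their union and intersection. This preserves feasibility and $\kappa$, and increases $\sum_U\mu_U|U|^2$.

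(c) *No active set contains all workers.* By (b), the largest such set would contain every active set. We could delete it and subtract its weight from $\kappa$.

*The bound $3/2$.* Assign to each active $U$ the interval $(t_U,t_U+\mu_U]$, where $t_U$ is the total weight of its proper active supersets. For $0<\theta\le\kappa$, let $\mathcal L_\theta$ consist of the active sets whose interval contains $\theta$. By (a) and (b), every worker lies in exactly one set of $\mathcal L_\theta$. Moreover,

$$\int_0^\kappa(|\mathcal L_\theta|-1)\,d\theta=1 .$$

The active supersets of an active set form a chain. Hence each node $v$ has a depth $\rho(v)$ such that $v$ lies in some set of $\mathcal L_\theta$ exactly when $\theta\le\rho(v)$.

Order $\mathcal L_\theta$ uniformly at random. Assign each node to the first set that contains it, and assign uncovered nodes to the last set. This gives a partition into $|\mathcal L_\theta|$ parts, each with a worker.

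Consider a link $uv$ with $\rho(u)\le\rho(v)$. It is cut only if the first set meeting $\{u,v\}$ contains just one endpoint. If a set of $\mathcal L_\theta$ contains only $u$, then another contains $v$, so the former comes first with probability at most $1/2$. The cut probability, integrated over $\theta$, is thus at most

$$\tfrac12\mu(v\to u)+\mu(u\to v)\le\tfrac32\ell_{uv}.$$

Applying Lemma 2 to each partition and integrating gives $C\le\frac32S$.

*The bound $\alpha_N$.* In a worker-symmetric network, every active set contains exactly one worker. Indeed, a set containing between $2$ and $N-1$ workers would have an active image violating (b), and (c) excludes $N$ workers. In this case put $\sigma=0$.

If $N=3$, then by (b) the active sets with two workers form a chain and hold the same pair, say $W_1,W_2$. Call them *pair sets*, and let $\sigma$ be their total weight. In both cases, (a) gives

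$$1=\sum_U\mu_U-\kappa=\sigma+(N-1)(\kappa-\sigma). \tag{3}$$

For $j<N$, let $\zeta_j(v)$ be the weight of the active sets that contain $v$ and whose only worker is $W_j$. If some $\zeta_j(v)>0$, then $v$ lies in every pair set by (b). Consequently

$$\zeta_N(v):=\kappa-\sigma-\sum_{j<N}\zeta_j(v)\ge0 .$$

Also $\zeta(W_j)=(\kappa-\sigma)e_j$ for all $j$, so $\zeta$ is $\kappa-\sigma$ times a placement.

Let $\ell'_{uv}$ be the weight of the pair sets that separate $u$ from $v$. We claim that

$$\tfrac12\|\zeta(u)-\zeta(v)\|_1+\ell'_{uv}\le\ell_{uv}. \tag{4}$$

The first term is the larger of $\sum_{j<N}(\zeta_j(v)-\zeta_j(u))^+$ and the same sum with $u,v$ exchanged. This proves (4) when $\ell'_{uv}=0$. Otherwise, the separating pair sets all contain the same endpoint, say $v$. Then $\zeta_j(u)=0$ for $j<N$, and the left side of (4) is at most $\mu(u\to v)$.

Lemma 2 and the definition of $\alpha_N$ give

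$$\alpha_N\sum c_{uv}\cdot\tfrac12\|\zeta(u)-\zeta(v)\|_1\ge(\kappa-\sigma)(N-1)C .$$

Lemma 2, applied to each pair set and its complement, gives $\sum c_{uv}\ell'_{uv}\ge\sigma C$. Since $\alpha_N\ge1$, adding these inequalities and using (3) and (4) yields $\alpha_NS\ge C$. ∎
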